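\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Quantum state tomography from snapshots of interacting spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An analog quantum simulator evolves under one Hamiltonian and is read out in one product basis.
To identify its initial state, one can repeat the readout after different waiting times, but $2^n+1$ times are needed to distinguish all states of $n$ qubits.
Far fewer are known to suffice for pure states if the readout is a generic global measurement, which such a device cannot perform.
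In this paper, we show that the native readout is already enough.
Fix any two-body interaction whose graph is connected.
For almost every choice of on-site fields, a number of times that is independent of $n$ determines every pure state, and $\mathcal{O}(r^2)$ times determine every state of rank at most $r$.
The times may be any rationally independent numbers, however small.
By contrast, spins which do not interact require at least $n+1$ times.
\end{abstract}

\maketitle

\section{Introduction}

Many experiments in quantum physics end by recording which spins point up and which point down.
Repeating such an experiment reveals the squared magnitudes of the amplitudes of the state, but none of their phases.
The question of what else must be measured to determine a pure state is known as the \textit{Pauli problem}.
In finite dimensions, it has a striking answer when arbitrary measurements are available.
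Four well-chosen orthonormal bases distinguish all pure states~\cite{Jaming:14,MondragonV:13}, and three do not once the dimension is at least five~\cite{CarmeliHST:15}.
Unfortunately, an analog simulator offers no way of changing to a prescribed basis.
What it does offer is the option to wait, since the system's own Hamiltonian converts phases into magnitudes as time passes.

Several authors have studied how much can be learned by waiting.
For a particle on the line, position measurements at all times determine the state, both for the free evolution~\cite{Jaming:14} and for a large class of potentials~\cite{PineauRT:26}, but no finite set of times suffices in the free case~\cite{FangH:26}.
For a particle on a connected finite graph, Jaming and Mayeli~\cite{JamingM:26} proved that an interval of times suffices for almost every potential.
For many-body systems, Tran, Mark, Ho and Choi~\cite{TranMHC:23} extract information with the help of ancillary spins.
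Liu, Hao and Hu~\cite{LiuHH:23} dispense with the ancillas by drawing a new random time for every shot, assuming that the spectrum has no resonances and the eigenvectors are nondegenerate in a certain sense.
These many-body protocols recover arbitrary mixed states.
Without ancillas, a parameter count shows that this takes at least $2^n+1$ different times for $n$ qubits.

The closest result to ours is due to Kech~\cite{Kech:16}, who showed that prior information can reduce the number of times dramatically.
In dimension $N$, for almost every unitary dynamics and almost every measurement with $N$ outcomes, $4r$ time steps distinguish all states of rank at most $r$.
His proof relies on choosing the measurement at random from a family with about $N^3$ parameters.
The readout of a simulator has no free parameters, and its Hamiltonian has only polynomially many in $n=\log_2N$.
It is therefore natural to ask whether a bounded number of times can suffice for a local Hamiltonian with a product readout.
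To our knowledge, this was unknown even for pure states.

Let $N:=2^n$, and let $\sigma_j=(\sigma_j^1,\sigma_j^2,\sigma_j^3)=(X_j,Y_j,Z_j)$ denote the Pauli matrices acting on the $j$th qubit.
We consider Hamiltonians of the form
\begin{equation}
\label{eq.hamiltonian}
H(h):=V+\sum_{j=1}^nh_j\cdot\sigma_j,
\qquad
V:=\sum_{j<k}\sum_{\alpha,\beta=1}^3J_{jk}^{\alpha\beta}\sigma_j^\alpha\sigma_k^\beta,
\end{equation}
where the real couplings $J_{jk}^{\alpha\beta}$ are fixed and $h=(h_1,\ldots,h_n)\in\mathbb{R}^{3n}$ lists the on-site fields.
The \textit{interaction graph} joins $j$ and $k$ when the matrix $J_{jk}$ is nonzero.
The \textit{snapshot} of a density matrix $\rho$ at time $t$ is the probability vector
\begin{equation*}
\diag\big(e^{-itH(h)}\rho\,e^{itH(h)}\big)\in\mathbb{R}^N.
\end{equation*}
In this paper, we answer the above question affirmatively.
Suppose the interaction graph is connected, and take any $K\geq5\cdot10^4\cdot r^2$ times which are linearly independent over $\mathbb{Q}$.
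Then for almost every $h$, the snapshots at these times distinguish all states of rank at most $r$ (Theorem~\ref{theorem.main}).
Notice that the couplings and the states are arbitrary, that only the $3n$ fields are generic, and that $K$ does not depend on $n$.
The result covers the Ising, Heisenberg and dipolar interactions on any connected lattice.

The next section reduces our problem to two others, one about diagonal masks and one about linear relations between energy levels.
Section~3 solves the first by counting dimensions.
Section~4 solves the second by freezing one spin at a time, and it then gives the main result along with lower bounds.
Section~5 collects some open problems.

\section{How to trade time for masks}

In an eigenbasis of the Hamiltonian, time evolution multiplies each coordinate by a phase; this viewpoint is also used in~\cite{LiuHH:23}.
A snapshot therefore resembles a masked illumination in diffraction imaging~\cite{CandesESV:13}, with the eigenvector matrix in place of the Fourier transform.
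There are two differences: we do not know the eigenvectors, and we do not get to choose the masks.
In this section, we explain how to overcome both.
It is convenient to work with a complex version of injectivity:

\begin{definition}
\label{definition.injective}
A tuple $(U_k)_{k=1}^K$ of invertible $N\times N$ matrices is \textit{$R$-injective} if the only complex matrix $\Delta$ of rank at most $R$ with $\diag(U_k\Delta U_k^{-1})=0$ for every $k$ is $\Delta=0$.
\end{definition}

If $(e^{-it_kH})_{k=1}^K$ is $2r$-injective, then the snapshots distinguish all states of rank at most $r$, as one sees by taking $\Delta$ to be the difference of two such states.
Also, $R$-injectivity is unaffected if we replace each $U_k$ with $c_kU_kQ$, where the $c_k$ are nonzero scalars and $Q$ is a common invertible matrix.
As in~\cite{ConcaEHV:15}, the benefit of working over $\mathbb{C}$ is that a single example certifies an entire family:

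\begin{lemma}
\label{lemma.certificate}
Given an $R$-injective tuple, there is a polynomial $\Phi$ in the entries of $U_1,\ldots,U_K$ and their inverses which is nonzero at this tuple, and which vanishes at every tuple that is not $R$-injective.
In particular, the $R$-injective tuples form an open set.
\end{lemma}

\begin{proof}
The nonzero matrices of rank at most $R$, up to scaling, form a projective variety $P$.
The equations $\diag(U_k\Delta U_k^{-1})=0$ define a Zariski closed subset of $\mathrm{GL}_N(\mathbb{C})^K\times P$.
Projection along a projective variety preserves Zariski closedness~\cite[Chapter~1]{Shafarevich:13}, and so the tuples that are not $R$-injective form a closed subvariety of $\mathrm{GL}_N(\mathbb{C})^K$.
Take $\Phi$ to be a defining equation that the given tuple violates.
\end{proof}

We will use Lemma~\ref{lemma.certificate} to replace the unknown eigenvectors with product vectors.
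To gain control of the masks, we will show that their entries satisfy no algebraic relation.
This relies on a classical fact going back to Liouville, whose short proof we include.

\begin{lemma}
\label{lemma.exponentials}
Let $\gamma_1,\ldots,\gamma_p$ be germs of algebraic functions, holomorphic at a point of $\mathbb{C}^{3n}$, whose pairwise differences are nonconstant.
Then $e^{\gamma_1},\ldots,e^{\gamma_p}$ are linearly independent over the field of algebraic meromorphic germs at that point.
\end{lemma}

\begin{proof}
Otherwise, take a relation with the fewest terms; it has at least two.
After dividing by its first term and renaming, it reads $1+\sum_jc_je^{\gamma_j}=0$, where each $c_j$ is nonzero and each $\gamma_j$ is nonconstant.
Every partial derivative of this relation is a shorter relation, and is therefore trivial.
Thus $dc_j/c_j=-d\gamma_j$.
Restrict to a generic complex line, so that $c_j$ and $\gamma_j$ become meromorphic functions on a compact Riemann surface, with $c_j$ nonzero and $\gamma_j$ nonconstant.
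Then $\gamma_j$ has a pole, at which $d\gamma_j$ has a pole of order at least two.
This is impossible, since all poles of $dc_j/c_j$ are simple.
\end{proof}

In our application, the exponents will be linear combinations of energy levels, which motivates the following:

\begin{definition}
\label{definition.nonresonant}
The interaction $V$ is \textit{nonresonant} if the following holds.
Whenever $H(h)$ has distinct eigenvalues $E_1(h)<\cdots<E_N(h)$ throughout an open ball in $\mathbb{R}^{3n}$, and $\mu_1,\ldots,\mu_N$ are real numbers which are not all equal, the function $\sum_a\mu_aE_a$ is nonconstant on that ball.
\end{definition}

Equal weights must be excluded because $\Tr H(h)=0$.
We can now state the reduction.

\begin{lemma}
\label{lemma.reduction}
Suppose that
\begin{itemize}
\item[(i)] there are a $2\times2$ unitary $u$ and invertible diagonal matrices $D_1,\ldots,D_K$ such that $(u^{\otimes n}D_k)_{k=1}^K$ is $R$-injective, and
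\item[(ii)] $V$ is nonresonant.
\end{itemize}
If $t_1,\ldots,t_K\in\mathbb{R}$ are linearly independent over $\mathbb{Q}$, then $(e^{-it_kH(h)})_{k=1}^K$ is $R$-injective for every $h$ outside a closed subset of $\mathbb{R}^{3n}$ of measure zero.
\end{lemma}

\begin{proof}
It suffices to find one such $h$.
Indeed, Lemma~\ref{lemma.certificate} then supplies $\Phi$ such that $h\mapsto\Phi((e^{-it_kH(h)})_k)$ is entire and not identically zero, and the real zeros of such a function form a closed set of measure zero.

Choose $h^0$ so that $h^0_j\cdot\sigma_j$ is $2^juZu^{-1}$ acting on the $j$th qubit.
As $s\to\infty$, the matrix $H(sh^0)/s$ tends to $\sum_jh_j^0\cdot\sigma_j$, which has distinct eigenvalues and eigenvector matrix $u^{\otimes n}$.
By (i) and openness, there is therefore a real point $h^*$ at which $H(h^*)$ has distinct eigenvalues and an eigenvector matrix $U^*$ such that $(U^*D_k)_k$ is $R$-injective.
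We may scale each $D_k$ so that its first entry is $1$.
Let $\Phi$ be the polynomial that Lemma~\ref{lemma.certificate} assigns to this tuple.

Near $h^*$, let $E_a(h)$ denote the eigenvalue that continues the eigenvalue of the $a$th column of $U^*$.
Form $U(h)$ by multiplying the $a$th column of $U^*$ by $\prod_{b\neq a}(H(h)-E_b(h))/(E_a(h)-E_b(h))$ for each $a$.
Then $U(h)$ is an eigenvector matrix of $H(h)$ with $U(h^*)=U^*$, and the entries of $U(h)$ and $U(h)^{-1}$ are algebraic and holomorphic near $h^*$.
Expand
\begin{equation}
\label{eq.laurent}
\Phi\Big(\big(U(h)\diag(1,z_{k2},\ldots,z_{kN})\big)_{k=1}^K\Big)=\sum_qc_q(h)z^q
\end{equation}
as a Laurent polynomial in $z$.
The coefficients $c_q$ are algebraic, and by our choice of $\Phi$, they are not all zero.

Now substitute $z_{ka}=e^{-it_k(E_a-E_1)}$.
Then $z^q=e^{\gamma_q}$, where $\gamma_q=-i\sum_{k}\sum_{a\geq2}q_{ka}t_k(E_a-E_1)$.
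For $q\neq q'$, we have $\gamma_q-\gamma_{q'}=-i\sum_a\mu_aE_a$ with
\begin{equation*}
\mu_a=\sum_k(q_{ka}-q'_{ka})t_k\quad(a\geq2),
\qquad
\mu_1=-\sum_{a\geq2}\mu_a.
\end{equation*}
These weights sum to zero, and the independence of the times ensures that they are not all zero.
By (ii), $\gamma_q-\gamma_{q'}$ is nonconstant.
Lemma~\ref{lemma.exponentials} then shows that the right-hand side of \eqref{eq.laurent} does not vanish identically after the substitution, and so it is nonzero at some real $h$ near $h^*$.
The corresponding tuple is $R$-injective.
Multiplying its $k$th member on the right by $e^{-it_kE_1(h)}U(h)^{-1}$ produces $e^{-it_kH(h)}$.
\end{proof}

It remains to verify the two hypotheses, which have nothing to do with each other.
We establish (i) with $K=\mathcal{O}(R^2)$ in Theorem~\ref{theorem.masks}, and we establish (ii) for every connected interaction in Theorem~\ref{theorem.nonresonant}.

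\section{Few masks for many qubits}

In this section, we index vectors and matrices by the group $G:=\mathbb{Z}_2^n$.
Write $\chi_x(a):=(-1)^{x\cdot a}$, and denote the Walsh transform of $\varphi\in\mathbb{C}^G$ by $\hat\varphi(x):=\sum_a\chi_x(a)\varphi(a)$.
Products and quotients of vectors are taken entrywise.
Dimensions are complex, and we repeatedly use the fact that a constructible set has dimension at most $p+q$ if it maps to a set of dimension at most $p$ with fibers of dimension at most $q$~\cite[Chapter~1]{Shafarevich:13}.

Our masks will come in pairs $\diag(d)$ and $\diag(de^{\varepsilon\eta})$, and $u$ will be close to the Hadamard matrix.
As $\varepsilon\to0$, the difference between the two measurements in a pair becomes linear in $\eta$.
Specifically, we will see that it tends to a Walsh transform of $\Psi_Y\eta$, where
\begin{equation}
\label{eq.psi}
(\Psi_Y\eta)(s):=\sum_{a\in G}\eta(a)Y(a,a+s),
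\qquad
Y(a,b):=\Delta(a,b)\frac{d(a)}{d(b)}-\Delta(b,a)\frac{d(b)}{d(a)}.
\end{equation}
The plan is to choose the vectors $d$ so that $\Psi_Y$ usually has large rank, and then to choose the vectors $\eta$ generically.
We start with a version of the uncertainty principle (cf.~\cite{DonohoS:89}):

\begin{lemma}
\label{lemma.uncertainty}
For all $S,T\subseteq G$, the matrix $(\chi_x(a))_{x\in T,a\in S}$ has rank at least $|S||T|/N$.
\end{lemma}

\begin{proof}
The squares of its singular values sum to $|S||T|$, and each is at most $N$.
\end{proof}

The rank of $\Psi_Y$ can be very small, for example, when the rows of $Y$ are multiples of a single character.
The following condition rules out this sort of behavior:

\begin{definition}
\label{definition.spread}
Let $m$ be a positive integer.
A subspace $\mathcal{F}\subseteq\mathbb{C}^G$ is \textit{$m$-spread} if $\dim\mathcal{F}\leq m$ and every $\varphi\in\mathcal{F}$ with $|\supp\varphi|\geq4m$ satisfies $|\supp\hat\varphi|>N/2$.
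\end{definition}

To exploit this condition, we compare the frequencies $x$ and $x+e$ by modulating with $\chi_e$, as in the modulation trick of Bandeira, Chen and Mixon~\cite{BandeiraCM:14}.
In their setting, every modulated mask is actually measured, and the shifts must generate an expander, which takes logarithmically many.
Here, the shifts only serve to bound a rank.
They may therefore depend on $Y$, and a number independent of $N$ will do.

\begin{lemma}
\label{lemma.rank}
Suppose the rows of a matrix $Y$ lie in an $m$-spread subspace $\mathcal{F}$, and some column of $Y$ has $w$ nonzero entries.
Then $\rank\Psi_Y\geq w/(80m)$.
\end{lemma}

\begin{proof}
Let $a_0$ index the column in question.
Given $B\subseteq G$, say that $x\in G$ is \textit{covered} if every $\varphi\in\mathcal{F}$ whose transform vanishes on $x+B$ satisfies $\varphi(a_0)=0$.
We first find $B$ with $|B|\leq40m$ that covers at least half of $G$.

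Draw $e_1,e_2,\ldots\in G$ independently and uniformly.
Pick $p$ with $16m\leq2^p<32m$, and independently draw a uniformly random linear map $\pi\colon G\to\mathbb{Z}_2^p$.
Take
\begin{equation*}
B:=\{e_1,\ldots,e_{8m}\}\cup\{\pi^\top y:y\in\mathbb{Z}_2^p\}.
\end{equation*}
Fix $x$, let $\mathcal{F}_j$ consist of those $\varphi\in\mathcal{F}$ for which $\hat\varphi$ vanishes at $x+e_1,\ldots,x+e_j$, and let $S_j$ be the union of their supports.
If $|S_j|\geq4m$, then a generic member of $\mathcal{F}_j$ has support $S_j$, and so its transform is nonzero on more than half of $G$.
In this case, $\dim\mathcal{F}_{j+1}<\dim\mathcal{F}_j$ with conditional probability at least $1/2$.
The dimension drops at most $m$ times, and so the first $j$ with $|S_j|<4m$ has expectation at most $2m$.
By Markov's inequality, $|S_{8m}|<4m$ with probability at least $3/4$.
Given this, the probability that $\pi(a)=\pi(a_0)$ for some $a\in S_{8m}\setminus\{a_0\}$ is at most $4m\cdot2^{-p}\leq1/4$.

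Thus, with probability at least $1/2$, there is no such $a$.
In that event, any $\varphi\in\mathcal{F}$ whose transform vanishes on $x+B$ is supported on $S_{8m}$, and
\begin{equation*}
0=\frac{1}{2^p}\sum_{y\in\mathbb{Z}_2^p}\chi_{\pi^\top y}(a_0)\hat\varphi(x+\pi^\top y)
=\sum_{a:\,\pi(a)=\pi(a_0)}\chi_x(a)\varphi(a)
=\chi_x(a_0)\varphi(a_0).
\end{equation*}
That is, $x$ is covered.
Averaging over $x$ produces a realization of $B$ whose set $T$ of covered points has size at least $N/2$.

Next, let $Y_a$ denote the $a$th row of $Y$, and for each $e\in G$, define
\begin{equation*}
M_e(x,a):=\chi_x(a)\hat{Y}_a(x+e).
\end{equation*}
Then $M_0\eta$ is the Walsh transform of $\Psi_Y\eta$.
Since $M_e(x,a)=M_0(x+e,a)\chi_e(a)$, every $M_e$ has the same rank as $\Psi_Y$.
For each $x\in T$, linear algebra provides scalars $\lambda_e(x)$ such that $\varphi(a_0)=\sum_{e\in B}\lambda_e(x)\hat\varphi(x+e)$ for all $\varphi\in\mathcal{F}$.
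Taking $\varphi=Y_a$ gives
\begin{equation*}
\sum_{e\in B}\lambda_e(x)M_e(x,a)=\chi_x(a)Y(a,a_0)
\qquad
\forall x\in T,\ a\in G.
\end{equation*}
As a matrix in $(x,a)$, the left-hand side has rank at most $40m\cdot\rank\Psi_Y$.
The right-hand side has rank at least $w/2$ by Lemma~\ref{lemma.uncertainty}.
\end{proof}

Given a subspace $\mathcal{U}\subseteq\mathbb{C}^G\oplus\mathbb{C}^G$ and a vector $d$ with no zero entries, denote
\begin{equation*}
\mathcal{U}(d):=\{df+g/d:(f,g)\in\mathcal{U}\}.
\end{equation*}
If $\mathcal{U}$ is the direct sum of the column space and the row space of $\Delta$, then the rows of the matrix $Y$ in \eqref{eq.psi} lie in $\mathcal{U}(d)$.
We need this space to be spread for most of our masks, even when $\Delta$ is chosen after the masks are.

\begin{lemma}
\label{lemma.spread}
For every $m$ and $L$, a generic tuple $(d_1,\ldots,d_L)\in(\mathbb{C}\setminus\{0\})^{NL}$ has the following property:
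For every $\mathcal{U}$ of dimension at most $m$, there are at most $7m$ indices $\ell$ for which $\mathcal{U}(d_\ell)$ is not $m$-spread.
\end{lemma}

\begin{proof}
Suppose $\mathcal{U}(d_\ell)$ is not $m$-spread for the distinct indices $\ell_1,\ldots,\ell_p$.
For each $j$, there is then a vector $v_j=(f_j,g_j)\in\mathcal{U}$ and a set $T_j\subseteq G$ with $|T_j|\geq N/2$ such that $S_j:=\supp f_j\cup\supp g_j$ has size $s_j\geq4m$ and
\begin{equation}
\label{eq.sparse transform}
\big(d_{\ell_j}f_j+g_j/d_{\ell_j}\big)^{\wedge}(x)=0
\qquad
\forall x\in T_j.
\end{equation}
Order the indices so that $s_1\leq\cdots\leq s_p$.
Call $j$ \textit{new} if $v_j$ is outside the span of $v_1,\ldots,v_{j-1}$, and \textit{old} otherwise.
At most $m$ indices are new.
Put $c_j:=6$ for new $j$ and $c_j:=-1$ for old $j$.

Fix $q$, along with the data $\ell_j$, $S_j$, $T_j$ and $c_j$ for $j\leq q$; there are finitely many choices.
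We bound the dimension of the set of all $(v_1,\ldots,v_q,d_1,\ldots,d_L)$ that are consistent with these data.
A new $v_j$ has at most $2s_j$ parameters, and an old $v_j$ has at most $m\leq s_j/4$.
Given $v_j$, the map $d\mapsto df_j+g_j/d$ from $(\mathbb{C}\setminus\{0\})^{S_j}$ to $\mathbb{C}^{S_j}$ has finite fibers, since each coordinate of the image determines the corresponding coordinate of $d$ up to at most two choices.
By Lemma~\ref{lemma.uncertainty}, \eqref{eq.sparse transform} confines the image of $d_{\ell_j}$ to a subspace of dimension at most $s_j/2$.
As such, \eqref{eq.sparse transform} has codimension at least $s_j/2$ in the variable $d_{\ell_j}$.
Overall, our set has dimension at most
\begin{equation*}
NL+\frac{1}{4}P_q,
\qquad
P_q:=\sum_{j\leq q}c_js_j.
\end{equation*}
If $P_q<0$, then a generic $(d_1,\ldots,d_L)$ is outside the projection of this set.

For a generic tuple, we therefore have $P_q\geq0$ for every $q\leq p$.
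Summation by parts gives
\begin{equation*}
\sum_{j=1}^pc_j=\frac{P_p}{s_p}+\sum_{q=1}^{p-1}\bigg(\frac{1}{s_q}-\frac{1}{s_{q+1}}\bigg)P_q\geq0.
\end{equation*}
Hence at most $6m$ indices are old, and $p\leq7m$.
\end{proof}

We are now ready to choose the vectors $\eta$.
Note that the matrix $Y$ in \eqref{eq.psi} does not depend on the diagonal of $\Delta$, and so the best we can hope for is to detect the remaining entries.

\begin{lemma}
\label{lemma.linearized}
Let $m$ be a positive even integer, and take $L:=170m^2$.
There exist $d_1,\ldots,d_L\in(\mathbb{C}\setminus\{0\})^G$ and $\eta_1,\ldots,\eta_L\in\mathbb{C}^G$ with the following property.
Suppose $\Delta$ has rank at most $m/2$, and define $Y_\ell$ by \eqref{eq.psi} with $d=d_\ell$.
If $\Psi_{Y_\ell}\eta_\ell=0$ for every $\ell$, then $\Delta$ is diagonal.
\end{lemma}

\begin{proof}
Fix a generic $(d_1,\ldots,d_L)$.
Then Lemma~\ref{lemma.spread} applies, and for each pair $a\neq b$, the $L$ numbers $(d_\ell(a)/d_\ell(b))^2$ are distinct.
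Say that $b\neq a$ is a \textit{neighbor} of $a$ if $\Delta(a,b)$ or $\Delta(b,a)$ is nonzero.
For $w\geq1$, let $\mathcal{D}_w$ denote the set of matrices of rank at most $m/2$ for which the largest number of neighbors of any index is $w$.
These constructible sets contain every nondiagonal matrix of rank at most $m/2$.

A matrix of rank $p$ is a rational function of any $p$ rows and $p$ columns that meet in an invertible submatrix.
For a member of $\mathcal{D}_w$, each of these rows and columns has at most $w+1\leq2w$ nonzero entries.
There are finitely many choices for their positions and supports, and so
\begin{equation}
\label{eq.stratum}
\dim\mathcal{D}_w\leq2\cdot\frac{m}{2}\cdot2w=2mw.
\end{equation}

Now fix $\Delta\in\mathcal{D}_w$, and let $a_0$ have $w$ neighbors.
For each neighbor $b$, the entry $Y_\ell(b,a_0)$ vanishes for at most one $\ell$, since its vanishing determines $(d_\ell(b)/d_\ell(a_0))^2$.
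Letting $w_\ell\leq w$ denote the number of nonzero entries in column $a_0$ of $Y_\ell$, we thus have $\sum_\ell(w-w_\ell)\leq w$.
By Lemma~\ref{lemma.spread}, the rows of $Y_\ell$ lie in an $m$-spread subspace for all but at most $7m$ indices $\ell$.
Lemma~\ref{lemma.rank} then gives
\begin{equation*}
\sum_{\ell=1}^L\rank\Psi_{Y_\ell}\geq\frac{(L-7m-1)w}{80m}>2mw,
\end{equation*}
where the last step uses $m\geq2$.
The left-hand side is the codimension in $\mathbb{C}^{NL}$ of the tuples $(\eta_\ell)$ which satisfy $\Psi_{Y_\ell}\eta_\ell=0$ for every $\ell$.
By \eqref{eq.stratum}, the tuples which do so for some $\Delta\in\mathcal{D}_w$ form a set of dimension less than $NL$.
A generic tuple avoids these sets for all $1\leq w<N$.
\end{proof}

To pass from the linearized problem to actual masks, we will take a limit of the off-diagonal parts of low-rank matrices.
The diagonals might diverge along the way, but the following lemma shows that this costs only a constant factor in the rank:

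\begin{lemma}
\label{lemma.off diagonal}
Suppose every submatrix of $W$ whose row and column index sets are disjoint has rank at most $R$.
Then $W$ agrees off the diagonal with a matrix of rank at most $3R$.
\end{lemma}

\begin{proof}
We may assume $W$ is not diagonal.
Take disjoint sets $S,T\subseteq G$ of maximal size $p$ such that $W[S,T]$ is invertible; then $1\leq p\leq R$.
The matrix $Q:=W[G,T]\,W[S,T]^{-1}\,W[S,G]$ has rank $p$, and it agrees with $W$ on the rows in $S$ and the columns in $T$.
If $a$ and $b$ are distinct and outside $S\cup T$, then $W[S\cup\{a\},T\cup\{b\}]$ is singular by maximality, meaning $Q(a,b)=W(a,b)$.
Every off-diagonal disagreement therefore lies in a row in $T$ or a column in $S$.
Correcting these rows and columns increases the rank by at most $2p$.
\end{proof}

Combining the last two lemmas yields hypothesis (i) of Lemma~\ref{lemma.reduction}:

\begin{theorem}
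\label{theorem.masks}
For every $n$ and $R$, there are a $2\times2$ unitary $u$ and $K=12240R^2$ invertible diagonal matrices $D_k$ such that $(u^{\otimes n}D_k)_{k=1}^K$ is $R$-injective.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lemma.linearized} with $m=6R$, so that $K=2L$.
For $0<\varepsilon<1$, take the masks
\begin{equation*}
D_\ell:=\diag(d_\ell),
\qquad
D_{L+\ell}:=\diag(d_\ell e^{\varepsilon\eta_\ell}),
\qquad
\ell=1,\ldots,L,
\end{equation*}
and pick a unitary $u$ with $u^{-1}Zu=X\cos\varepsilon+Z\sin\varepsilon$.
For $s\in G$, put
\begin{equation*}
A_s^\varepsilon:=\prod_{j:\,s_j=1}(X_j\cos\varepsilon+Z_j\sin\varepsilon).
\end{equation*}
The products of the $Z_j$ span the diagonal matrices.
Thus $u^{\otimes n}M(u^{\otimes n})^{-1}$ has zero diagonal precisely when $\Tr[A_s^\varepsilon M]=0$ for every $s$.

Suppose the conclusion fails along a sequence $\varepsilon\to0$.
Then there are nonzero matrices $\Delta_\varepsilon$ of rank at most $R$ such that
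\begin{equation}
\label{eq.kernel}
\Tr[A_s^\varepsilon D_k\Delta_\varepsilon D_k^{-1}]=0
\qquad
\forall s\in G,\ k=1,\ldots,K.
\end{equation}
If $\Delta_\varepsilon$ were diagonal, then \eqref{eq.kernel} would read $(\sin\varepsilon)^{|s|}\sum_a\chi_s(a)\Delta_\varepsilon(a,a)=0$ for all $s$, where $|s|$ is the Hamming weight, and this forces $\Delta_\varepsilon=0$.
So we may scale $\Delta_\varepsilon$ to make its off-diagonal part $W_\varepsilon$ have unit norm.
After passing to a subsequence, $W_\varepsilon$ converges to a nonzero matrix $W$ with zero diagonal.

Subtract \eqref{eq.kernel} with $k=\ell$ from \eqref{eq.kernel} with $k=L+\ell$.
The diagonal of $\Delta_\varepsilon$ cancels, since it commutes with the masks.
Now divide by $\varepsilon$ and let $\varepsilon\to0$.
Since $\Tr[A_s^0M]=\sum_aM(a,a+s)$, we obtain
\begin{equation*}
\sum_{a\in G}\big(\eta_\ell(a)-\eta_\ell(a+s)\big)W(a,a+s)\frac{d_\ell(a)}{d_\ell(a+s)}=0
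\qquad
\forall s\in G.
\end{equation*}
Replacing $a$ with $a+s$ in the terms that involve $\eta_\ell(a+s)$ turns this into $\Psi_{Y_\ell}\eta_\ell=0$, where $Y_\ell$ is formed from $W$.
Each $W_\varepsilon$ satisfies the hypothesis of Lemma~\ref{lemma.off diagonal}, and therefore so does $W$.
Hence $W$ is the off-diagonal part of a matrix $\Delta$ of rank at most $3R=m/2$, which yields the same matrices $Y_\ell$.
Since $\Delta$ is not diagonal, this contradicts Lemma~\ref{lemma.linearized}.
\end{proof}

\section{Connected interactions without resonances}

We now turn to hypothesis (ii).
It is known that almost every local Hamiltonian has distinct energy gaps~\cite{Huang:21}, which excludes relations with four terms.
We need to exclude relations of every length, and with the couplings held fixed.

Let $\Sigma$ denote the set of $h\in\mathbb{C}^{3n}$ for which $H(h)$ has $N$ distinct eigenvalues.
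This is the complement of the zero set of a polynomial, namely the discriminant.
The polynomial is nonzero for every $V$, as one sees by taking $h_j=(0,0,2^js)$ with $s$ large, and so $\Sigma$ is connected.
Near each point of $\Sigma$, the eigenvalues are holomorphic, and they can be continued along any path in $\Sigma$.

Given real weights $\mu_1,\ldots,\mu_N$, we call a germ $f=\sum_a\mu_aE_a$ at a point of $\Sigma$ a \textit{level sum}, where the eigenvalues may be listed in any order.
A level sum can be continued to any other point of $\Sigma$.
The result is a level sum with the same weights, and it satisfies every linear differential equation with constant coefficients that $f$ does.
We will use this freely to move $f$ to a convenient location.
Write $\partial_v$ for the derivative in the direction $v\in\mathbb{R}^{3n}$, and say that $f$ \textit{ignores} site $j$ if its three partial derivatives with respect to $h_j$ vanish.

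\begin{lemma}
\label{lemma.ignore}
Suppose a level sum $f$ satisfies $\partial_v^3f=0$, where $v\in\mathbb{R}^{3n}$ has $v_j\neq0$.
Then $f$ ignores site $j$.
\end{lemma}

\begin{proof}
Let $w\in\mathbb{R}^3$ be orthogonal to $v_j$, and view it as a direction at site $j$.
Choose $w'$ with $v_j\times w'=w/2$, and put
\begin{equation*}
O:=\sum_kv_k\cdot\sigma_k,
\qquad
W:=w\cdot\sigma_j,
\qquad
W':=w'\cdot\sigma_j.
\end{equation*}
Then $[O,W']=iW$.
We may assume $f$ is defined near a real point; let $h$ be any real point of $\Sigma$ in its domain.
The function $g(s):=\partial_wf(h+sv)$ has vanishing third derivative, so it is a polynomial.
All but finitely many points of the complex line $h+sv$ lie in $\Sigma$, and so we can continue $f$ along this line to large real $s$.
There, first-order perturbation theory gives
\begin{equation*}
g(s)=\sum_a\mu_a\langle\psi_a,W\psi_a\rangle,
\end{equation*}
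where the $\psi_a$ are unit eigenvectors of $H(h)+sO$, in some order.
Each satisfies $\langle\psi_a,[H(h)+sO,W']\psi_a\rangle=0$, and so
\begin{equation*}
|\langle\psi_a,W\psi_a\rangle|\leq\frac{2\|H(h)\|\|W'\|}{s}.
\end{equation*}
The polynomial $g$ therefore tends to zero, meaning it is zero.
In particular, $\partial_wf(h)=g(0)=0$.
As this holds on a real open set, we have $\partial_wf=0$.

This handles the two directions at site $j$ which are orthogonal to $v_j$.
To handle $v_j$ itself, repeat the argument with a nonzero such $w$ in place of $v$.
\end{proof}

Next, we examine the effect of making one field very strong.
Fix a site $j$, where $n\geq2$, and write $h=(h',h_j)$.
Let $H'(h')$ denote the Hamiltonian \eqref{eq.hamiltonian} on the other $n-1$ qubits, obtained by deleting every term that involves site $j$.
The terms of $V$ which involve site $j$ can be written as
\begin{equation*}
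\sum_{\alpha=1}^3\sigma_j^\alpha\sum_{k\neq j}(Je_\alpha)_k\cdot\sigma_k
\end{equation*}
for a linear map $J\colon\mathbb{R}^3\to\mathbb{R}^{3(n-1)}$, where $e_1,e_2,e_3$ is the standard basis.
The $k$th block of $J$ is nonzero precisely when $k$ is adjacent to $j$.
Intuitively, freezing the $j$th spin in the direction $\pm\nu$ shifts the other fields by $\pm J\nu$.

\begin{lemma}
\label{lemma.freeze}
Suppose a level sum $f$ ignores site $j$, and let $w\in\mathbb{R}^3$ be a unit vector.
Then
\begin{itemize}
\item[(a)] $\partial_{Jw}^3f=0$, and
\item[(b)] the weights of $f$ split into two lists of length $N/2$ with equal sums, which are the weights of level sums $f_+$ and $f_-$ of $H'$ that satisfy $\partial_{Jw}^3f_\pm=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Pick a unit vector $\nu_0$ orthogonal to $w$, and a real $h_0'$ such that both $H'(h_0'+J\nu_0)$ and $H'(h_0'-J\nu_0)$ have distinct eigenvalues.
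Let $h'$ range over a small ball about $h_0'$, and let $\nu$ range over a small cap of the unit sphere about $\nu_0$.
With respect to the two eigenspaces of $\nu\cdot\sigma_j$, we have
\begin{equation*}
H(h',\lambda\nu)=
\begin{bmatrix}
\lambda+H'(h'+J\nu)&C\\
C^*&-\lambda+H'(h'-J\nu)
\end{bmatrix},
\end{equation*}
where $C$ is bounded and independent of $\lambda$.
As $\lambda\to\infty$, the eigenvalues of this matrix are those of its diagonal blocks, up to a uniform error of $\mathcal{O}(1/\lambda)$ (take a Schur complement, or see~\cite[Chapter~II]{Kato:95}).
In particular, they are distinct for all $\lambda$ beyond some $\lambda_0$.
Continue $f$ to this connected open set of real fields, and split its weights according to the two blocks.
Then
\begin{equation*}
f(h',\lambda\nu)=\kappa\lambda+f_+(h'+J\nu)+f_-(h'-J\nu)+\mathcal{O}(1/\lambda),
\end{equation*}
where $\kappa$ is the difference between the sums of the two lists.
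The left-hand side depends only on $h'$.
Sending $\lambda\to\infty$, we find that $\kappa=0$ and
\begin{equation}
\label{eq.frozen}
f(h')=f_+(h'+J\nu)+f_-(h'-J\nu)
\end{equation}
for all $h'$ in the ball and $\nu$ in the cap.

Let $x,y$ be any orthonormal basis of $\nu_0^\perp$, and take $\nu=(\nu_0\cos\beta+y\sin\beta)\cos\alpha+x\sin\alpha$.
At $\alpha=\beta=0$, we have $\partial_\alpha\nu=x$, $\partial_\beta\nu=y$ and $\partial_\alpha\partial_\beta\nu=0$.
Apply $\partial_\alpha\partial_\beta$ to \eqref{eq.frozen} at this point.
Separately, apply $\partial_\alpha$ and then differentiate $h'$ in the direction $Jy$.
The two results are
\begin{equation*}
\partial_{Jx}\partial_{Jy}f_+(h'+J\nu_0)\pm\partial_{Jx}\partial_{Jy}f_-(h'-J\nu_0)=0,
\end{equation*}
and so $\partial_{Jx}\partial_{Jy}f_\pm=0$.
The same holds for the basis $(x\pm y)/\sqrt2$, which gives $\partial_{Jx}^2f_\pm=\partial_{Jy}^2f_\pm$.
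Consequently,
\begin{equation*}
\partial_{Jx}^3f_\pm=\partial_{Jx}\partial_{Jy}^2f_\pm=0.
\end{equation*}
Taking $x=w$ proves (b), and then (a) follows from \eqref{eq.frozen}.
\end{proof}

These two lemmas propagate along the edges of the interaction graph:

\begin{theorem}
\label{theorem.nonresonant}
If the interaction graph is connected, then $V$ is nonresonant.
\end{theorem}

\begin{proof}
We prove a stronger statement by induction on $n$:
If a level sum $f$ satisfies $\partial_v^3f=0$ for some nonzero $v\in\mathbb{R}^{3n}$, then all of its weights are equal.
By Lemma~\ref{lemma.ignore}, such an $f$ ignores at least one site.
When $n=1$, this means that $f=\pm(\mu_1-\mu_2)\|h\|$ is constant, and so $\mu_1=\mu_2$.

Now take $n\geq2$.
Suppose $f$ ignores $j$ and $k$ is adjacent to $j$.
Choose a unit vector $w$ with $(Jw)_k\neq0$.
Then Lemma~\ref{lemma.freeze}(a) and Lemma~\ref{lemma.ignore} together imply that $f$ ignores $k$.
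By connectivity, $f$ ignores every site.

Finally, let $j$ be a leaf of a spanning tree, so that the graph remains connected when $j$ is deleted.
Choose a unit vector $w$ with $Jw\neq0$, and apply Lemma~\ref{lemma.freeze}(b).
By the induction hypothesis, each of the two lists of weights is constant.
The lists have the same length and the same sum, and so all of the weights are equal.
\end{proof}

We can now put everything together:

\begin{theorem}
\label{theorem.main}
Let $V$ be a two-body interaction on $n$ qubits whose interaction graph is connected.
Take $r\geq1$ and $K\geq5\cdot10^4\cdot r^2$, and let $t_1,\ldots,t_K\in\mathbb{R}$ be linearly independent over $\mathbb{Q}$.
Then for every $h$ outside a closed subset of $\mathbb{R}^{3n}$ of measure zero, the map
\begin{equation*}
\rho\mapsto\Big(\diag\big(e^{-it_kH(h)}\rho\,e^{it_kH(h)}\big)\Big)_{k=1}^K
\end{equation*}
is injective on the states of rank at most $r$.
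In particular, $5\cdot10^4$ snapshots determine every pure state, regardless of $n$.
\end{theorem}

\begin{proof}
Take $R=2r$, and use only the first $12240R^2=48960r^2$ times.
The hypotheses of Lemma~\ref{lemma.reduction} hold by Theorems~\ref{theorem.masks} and~\ref{theorem.nonresonant}.
The evolution operators are therefore $2r$-injective for all $h$ outside a closed set of measure zero.
\end{proof}

For example, one may take $t_k=\tau\sqrt{p_k}$, where $p_k$ is the $k$th prime and $\tau>0$ is as small as desired.
The computational basis may be replaced with any product basis, since local changes of basis preserve the form \eqref{eq.hamiltonian} and the interaction graph.
Moreover, the first paragraph of the proof of Lemma~\ref{lemma.reduction} applies to any real affine space of Hamiltonians that contains the family $H(h)$.
Thus the conclusion also holds for almost every Hamiltonian in such a space, for instance, for almost every Hamiltonian of a given interaction range on a connected lattice.

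The constant in Theorem~\ref{theorem.main} is large, and we have made no attempt to optimize it.
For pure states with $n\geq3$, it cannot be reduced below four~\cite{CarmeliHST:15}.
The following result shows that $K$ must grow with $r$, and that connectivity is what removes the dependence on $n$:

\begin{theorem}
\label{theorem.necessary}
Let $H$ have the form \eqref{eq.hamiltonian}, take $1\leq r\leq N$, and suppose the snapshots at $t_1,\ldots,t_K$ distinguish all states of rank at most $r$.
Then $K\geq r$.
Furthermore, if the interaction graph has $c$ connected components, then $K\geq c+1$.
\end{theorem}

\begin{proof}
The states of rank $r$ form a manifold of real dimension $2rN-r^2-1\geq r(N-1)$, and the snapshots map it continuously and injectively into an affine space of dimension $K(N-1)$.
Invariance of domain gives $K\geq r$.

Next, suppose $K\leq c$.
The evolution is a tensor product over the components.
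For each $k\leq K$, choose unit vectors $\varphi_k$ and $\psi_k$ on the $k$th component which evolve at time $t_k$ into two different computational basis vectors.
On each remaining component, let $\varphi_k=\psi_k$ be any unit vector.
Then $\varphi:=\bigotimes_k\varphi_k$ and $\psi:=\bigotimes_k\psi_k$ are orthogonal, and at each time $t_k$, their evolutions have disjoint supports.
The distinct pure states $(\varphi\pm\psi)/\sqrt2$ therefore have the same snapshots.
\end{proof}

\section{Discussion}

We have shown that a bounded number of snapshots solves the Pauli problem for interacting qubits in generic fields.
Two lessons stand out:
\begin{itemize}
\item[(i)] Restricting to a local Hamiltonian and a fixed product readout increases the number of bases needed to determine all pure states by at most a constant factor.
\item[(ii)] The interaction is essential, but its strength and geometry are not. Any connected interaction gives a bounded number of snapshots, whereas free spins need at least $n+1$.
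\end{itemize}
Our result concerns uniqueness among states of rank at most $r$, given exact probabilities.
By compactness of the unit-norm matrices of rank at most $2r$, the inverse map is Lipschitz, but we have no bound on its Lipschitz constant, and we do not give an efficient reconstruction algorithm.
It would be interesting to know how long one must wait for the inversion to be well conditioned.
There is also a gap between our bounds of order $r$ and $r^2$, which comes from the factor of $m$ lost in Lemma~\ref{lemma.rank}.
Finally, we do not know whether four snapshots already suffice for pure states, or whether the times can be equally spaced as in~\cite{Kech:16}.

\end{document}
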